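\documentclass[12pt]{amsart}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{quest}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The inverse problem for generic Hamiltonians]{Uniqueness in the Inverse Problem of Periodic Homogenization for Generic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
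Let $\ol H$ be the effective Hamiltonian of $H(p)+V(x)$.
We prove that for a generic uniformly convex $H$, the function $\ol H$ determines every real analytic periodic potential $V$ up to translation and dilation, unless $V$ depends on only one variable.
The Hamiltonian can be chosen real analytic and arbitrarily close to $\frac12|p|^2$.
For smooth potentials with a convex point on some level set, uniqueness can fail only if $V$ is one dimensional on a slab, and this failure does occur.
In the viscous case, an analytic potential which is not one dimensional is determined up to translation alone.
\end{abstract}

\section{Introduction}

\subsection{Setting of the inverse problem}

Fix a coercive function $H\in C(\R^n)$ and a potential $V\in C(\T^n)$, where $\T^n=\R^n/\Z^n$, and consider the oscillatory problem
\[
\begin{cases}
u^\ep_t+H(Du^\ep)+V\left(\frac x\ep\right)=0 &\text{in }\R^n\times(0,\infty),\\
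u^\ep(\cdot,0)=u_0\in \mathrm{BUC}(\R^n).
\end{cases}
\]
By the theorem of Lions, Papanicolaou and Varadhan \cite{LPV}, its viscosity solutions converge as $\ep\to0$ to the solution of $u_t+\ol H(Du)=0$ with the same data. Here $\ol H(p)$ is the only constant for which the cell problem
\begin{equation}\label{cell}
H(p+Dv)+V(x)=\ol H(p)\quad\text{in }\T^n
\end{equation}
is solvable. Luo, Tran and Yu asked how much of $V$ survives this limit.

\begin{quest}[{\cite[Question 1.1]{LTY}}]\label{q}
Let $\ol H_1,\ol H_2$ be the effective Hamiltonians of $H+V_1$ and $H+V_2$. How are $V_1$ and $V_2$ related if $\ol H_1\equiv\ol H_2$?
\end{quest}

By a \emph{homothety} we mean a map $\Phi(x)=\nu x+x_0$ with $\nu\in\R\setminus\{0\}$. For convex $H$, the relation $V_1=V_2\circ\Phi$ gives $\ol H_1\equiv \ol H_2$. One would like to know when the converse holds.

In one dimension it does not: for a large class of convex $H$, the effective Hamiltonian records exactly the distribution of $V$ \cite[Theorem 1.3]{LTY}. For $n\ge2$, it was shown in \cite{LTY}, under suitable assumptions, that $\ol H$ recognizes constant potentials and determines the mean and the $L^2$ norm of $V$. It was also conjectured there that the distribution is determined. For $H=\frac12|p|^2$, Tran and Yu \cite{TY} settled Question \ref{q} for potentials with at most three mutually non-parallel Fourier modes, and asked whether homotheties account for every coincidence. For the related case of standard maps, Helfter \cite{He} has proved local rigidity in finite dimensional families of small generic potentials.

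In this paper we answer Question \ref{q} for all real analytic potentials, in every dimension, when $H$ is generic. No smallness, symmetry or genericity is required of the potential.

\subsection{Main results}

Let $\cH$ be the set of $H\in C^\infty(\R^n)$ such that $D^2H\ge\theta I$ for some $\theta>0$, and $D^mH$ is bounded for each $m\ge2$. We give $\cH$ the topology in which $H_j\to H$ if $H_j-H$ and each of its derivatives tend to zero uniformly. This is a Baire space. For $H\in \cH$, $b\in\R^n$ and $\lambda>0$, put
\[
J_mH=(\partial^\alpha H)_{2\le|\alpha|\le m},\qquad p_\lambda=(DH)^{-1}(\lambda b).
\]
Our assumption is that the derivatives of $H$ obey no algebraic relation at infinity.
\begin{itemize}
\item[(G)] For a.e.\ $b\in\R^n$, there is no $m\geq 2$ and no nonzero polynomial $P$ such that $P(J_mH(p_\lambda))\to0$ as $\lambda\to+\infty$.
\end{itemize}

\begin{prop}\label{generic}
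\begin{itemize}
\item[(1)] The Hamiltonians satisfying {\rm(G)} form a dense $G_\delta$ subset of $\cH$.
\item[(2)] Suppose that $g\in C^\infty(\T^n)$ solves no equation $P(J_mg)\equiv0$ with $P$ a nonzero polynomial. Then $\frac12|p|^2+\eta g(p)$ satisfies {\rm(G)} for all small $\eta\ne0$. There are real analytic functions $g$ with this property.
\end{itemize}
\end{prop}

\subsubsection{Analytic potentials}
We call $V$ \emph{one dimensional} if it is a function of $k\cdot x$ for some $k\in\Z^n\setminus\{0\}$.

\begin{theo}\label{m1}
Assume that $H\in\cH$ satisfies {\rm(G)}. Let $V_1,V_2\in C^\infty(\T^n)$, with $V_1$ real analytic. Then $\ol H_1\equiv\ol H_2$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $V_1=V_2\circ\Phi$ for some homothety $\Phi$;
\item[(b)] $V_1$ and $V_2$ are functions of $k\cdot x$ for the same $k\in\Z^n\setminus\{0\}$, and they have the same distribution.
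\end{itemize}
\end{theo}

Each of (a) and (b) gives $\ol H_1\equiv\ol H_2$ for every convex coercive $H$. Thus a single Hamiltonian satisfying (G) separates analytic potentials as finely as all convex Hamiltonians together.

\subsubsection{Smooth potentials}

\begin{defin}
A point $x$ is an \emph{elliptic point} of $V$ if $DV(x)\ne0$ and $D^2V(x)$ is definite on $DV(x)^\perp$. A \emph{layer} of $V$ is a slab $\{s_0<k\cdot x<s_1\}$, with $k\in\Z^n\setminus\{0\}$, on which $V$ is a nonconstant function of $k\cdot x$.
\end{defin}

\begin{theo}\label{m2}
Assume that $n\ge2$ and that $H\in\cH$ satisfies {\rm(G)}. Let $V_1,V_2\in C^\infty(\T^n)$ and $\ol H_1\equiv\ol H_2$. Then $V_1$ and $V_2$ have the same distribution. If $V_1$ has an elliptic point, there is a homothety $\Phi$ with the following properties.
\begin{itemize}
\item[(1)] $V_1=V_2\circ\Phi$ at every noncritical point of $V_1$ which lies in no layer of $V_1$.
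\item[(2)] If $V_1$ has no layer, then $V_1\equiv V_2\circ\Phi$.
\end{itemize}
\end{theo}

\begin{rmk}
A potential with a strict local extremum has an elliptic point: a nearby regular level set has a compact component in $\R^n$, which we can touch from outside by a sphere.

When $n=2$, a potential without elliptic points is one dimensional. Indeed, its regular level sets consist of closed geodesics, which are disjoint and hence parallel. For one dimensional $V_1$, the proof of Theorem \ref{m1} gives alternative {\rm(b)} without analyticity. So in the plane every smooth potential is covered.
\end{rmk}

Layers are a true obstruction, for every Hamiltonian in $\cH$.

\begin{theo}\label{m3}
For each $n\ge2$ there are $V_1,V_2\in C^\infty(\T^n)$ which have elliptic points, are not related by a homothety, and satisfy $\ol H_1\equiv\ol H_2$ for every $H\in\cH$.
\end{theo}

For $H=\frac12|p|^2$, this gives negative examples for \cite[Question 2]{TY} which do not come from a separation of variables on $\T^n$.

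\subsubsection{Viscous case}
For $d>0$, let $\ol H_d(p)$ be the constant in the cell problem
\begin{equation}\label{cell-d}
-d\Delta v+H(p+Dv)+V(x)=\ol H_d(p)\quad\text{in }\T^n.
\end{equation}
For quadratic $H$, the inverse problem for $\ol H_d$ is tied to isospectrality of periodic Schr\"odinger operators; see \cite[Section 4]{LTY} and \cite{ERT}. For generic $H$, the answer is as rigid as it can be.

\begin{theo}\label{m4}
Assume that $d>0$ and that $H\in\cH$ satisfies {\rm(G)}. Let $V_1,V_2\in C^\infty(\T^n)$, with $V_1$ real analytic and not one dimensional. Then
\[
\ol H_{d1}\equiv\ol H_{d2}\quad\Longleftrightarrow\quad V_1=V_2(\cdot+x_0)\ \text{ for some }x_0\in\R^n.
\]
\end{theo}

\begin{rmk}
The Hamiltonian $\frac12|p|^2$ does not satisfy {\rm(G)}, and the conjectures in \cite{TY} about it are not settled here. Theorem \ref{m1} is in fact false for it, since the two terms of $f_1(x_1)+f_2(x_2)$ can be rearranged independently. Our results show that such exceptions disappear under an arbitrarily small perturbation of the kinetic energy.
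\end{rmk}

We start from the expansion of $\ol H$ at infinity used in \cite{LTY,TY}. Condition (G) lets us replace the Taylor series of $H$ in this expansion by an arbitrary test function. An oscillating test function then yields a local invariant, which matches points of the two tori. This is in the spirit of the linearization methods for nonlinear inverse problems, as in \cite{KLU}. To pass from local to global information we use Privalov's uniqueness theorem in the frequency variable, a known device in small divisor problems \cite{MS,FKT}.

\medskip
\noindent{\bf Outline of the paper.} Section 2 derives the invariants. Theorems \ref{m1}--\ref{m3} are proved in Section 3, and Theorem \ref{m4} in Section 4. Section 5 contains the proof of Proposition \ref{generic}.

\section{Invariants from the expansion at infinity}

In this section $d\ge0$, and $\ol H$ denotes the constant in \eqref{cell} or \eqref{cell-d}. Integrals are taken over $\T^n$.

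\subsection{The formal cell problem}
A vector $b$ is Diophantine if $|b\cdot k|\ge c|k|^{-\sigma}$ for some $c,\sigma>0$ and all $k\in\Z^n\setminus\{0\}$. Almost every vector is Diophantine. For such $b$, let $\cR$ be the Fourier multiplier with symbol $k/(b\cdot k)$ for $k\ne0$, and $0$ for $k=0$. Equivalently,
\[
\cR u=Dw,\qquad\text{where } b\cdot Dw=u-\int u .
\]
This operator is continuous on $C^\infty(\T^n)$. Its symbol is even, so $\int u\,\cR w=\int w\,\cR u$.

Let $G(q)=\sum_{|\alpha|\ge2}g_\alpha q^\alpha$, and treat the $g_\alpha$ and $\delta$ as indeterminates. For $W\in C^\infty(\T^n)$, consider
\begin{equation}\label{formal}
b\cdot Dv-\delta\Delta v+G(Dv)+W=\Lambda .
\end{equation}
In terms of $Y=Dv$, this reads
\[
Y=-\cR\,[W+G(Y)-\delta\dv Y],\qquad \Lambda=\int\big(W+G(Y)\big).
\]
Iteration gives a unique formal solution, and we write
\[
\Lambda=\sum_{\mu,s}\Lambda_{\mu,s}(W)\,g^\mu\delta^s,\qquad g^\mu=\prod_\alpha g_\alpha^{\mu_\alpha}.
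\]
Each $\Lambda_{\mu,s}$ is a continuous polynomial functional on $C^\infty(\T^n)$. By scaling, it is homogeneous of degree $1+\sum(|\alpha|-1)\mu_\alpha$, and so is the corresponding coefficient of $Y$. Set $\|\mu\|=\sum|\alpha|\mu_\alpha$.

\begin{lem}\label{coeff}
Suppose that $H$ satisfies {\rm(G)} and that $V_1,V_2\in C^\infty(\T^n)$ have the same $\ol H$. Then for a.e.\ $b$,
\begin{equation}\label{equiv}
\Lambda_{\mu,0}(V_1)=\Lambda_{\mu,0}(V_2)\quad\text{for all }\mu .
\end{equation}
If $d>0$, then moreover $\Lambda_{\mu,s}(V_1)=\Lambda_{\mu,s}(V_2)$ for all $\mu$ and $s$.
\end{lem}

\begin{proof}
Take a Diophantine $b$ as in (G). Put $\ep=1/\lambda$ and $g_\alpha=\partial^\alpha H(p_\lambda)/\alpha!$. Multiply the cell problem at $p_\lambda$ by $\ep$ and expand $H$ around $p_\lambda$. We obtain \eqref{formal} with $(\ep G,\ep d,\ep V)$ in place of $(G,\delta,W)$, and with $\Lambda=\ep(\ol H-H)(p_\lambda)$. The term with index $(\mu,s)$ now has order $\ep^{1+\|\mu\|+s}$.

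Let $v_N$ be the formal solution truncated after order $\ep^{N+1}$. The derivatives of $H$ of order at least two are bounded, and $\|v_N\|_{C^2}=O(\ep)$. So Taylor's formula shows that $v_N$ solves the cell problem with error $O(\ep^{N+1})$. Testing an exact solution $v$ at the extrema of $v-v_N$ gives
\[
\ol H(p_\lambda)=H(p_\lambda)+\sum_{\|\mu\|+s\le N}\ep^{\|\mu\|+s}\Lambda_{\mu,s}(V)\,g^\mu d^s+O(\ep^{N+1}).
\]
Consider the polynomials
\[
P_r(g)=\sum_{\|\mu\|+s=r}\big(\Lambda_{\mu,s}(V_1)-\Lambda_{\mu,s}(V_2)\big)g^\mu d^s .
\]
The first nonzero one would tend to zero along $p_\lambda$, contrary to (G). Hence all of them vanish. In $P_r$ the index $\mu$ determines $s$, and the lemma follows.
\end{proof}

\begin{lem}\label{compose}
If \eqref{equiv} holds for $V_1,V_2$, then it holds for $f(V_1),f(V_2)$ for every $f\in C^\infty(\R)$.
\end{lem}

\begin{proof}
Set $\delta=0$ and $R=\R[[t]]$. Let $G\in R[[q]]$ have no terms of degree less than two in $q$, and let $W\in tC^\infty(\T^n)[[t]]$. Then \eqref{formal} has a unique solution $(Y,\Lambda)$ in power series of $t$ without constant term. Denote its constant by $\Lambda(G,W)$. By \eqref{equiv} and homogeneity,
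\begin{equation}\label{unit}
\Lambda(G,utV_1)=\Lambda(G,utV_2)\quad\text{for all such $G$ and all }u\in R.
\end{equation}

Let $\phi(z)=z+O(z^2)$ be a real polynomial, with formal inverse $\psi$. Put $\Lambda_1=\Lambda(G,\phi(tV_1))$ and $u=1/\psi'(\Lambda_1)\in R$. We can write
\[
\psi\big(\Lambda_1-b\cdot q-G(q)\big)=\psi(\Lambda_1)-u^{-1}\big(b\cdot q+\widetilde G(q)\big),
\]
where $\widetilde G\in R[[q]]$ again has no terms of degree less than two. Thus, for $j=1,2$,
\[
b\cdot Y+G(Y)+\phi(tV_j)=\Lambda_1\iff b\cdot Y+\widetilde G(Y)+utV_j=u\psi(\Lambda_1).
\]
These equations are solvable for $j=1$. By \eqref{unit}, they are solvable for $j=2$. Hence $\Lambda(G,\phi(tV_2))=\Lambda_1$.

Comparing the coefficients of $g^\mu$, we get $\Lambda_{\mu,0}(\phi(tV_1))=\Lambda_{\mu,0}(\phi(tV_2))$ as polynomials in $t$. Now set $t=1$. Homogeneity and continuity extend the identity to all polynomials $\phi$ with $\phi(0)=0$. A constant term affects only $\Lambda_{0,0}(W)=\int W$. Finally, approximate $f$ by polynomials in $C^\infty$.
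\end{proof}

For $W\in C^\infty(\T^n)$, we use the notation
\begin{equation}\label{XA}
X=-\cR W,\qquad A=DX .
\end{equation}
The matrix $A$ is symmetric, and
\begin{equation}\label{bX}
b\cdot X=\int W-W,\qquad Ab=-DW .
\end{equation}
When $\delta=0$, the parts of $\Lambda$ of degree $0$, $1$ and $2$ in $G$ are
\begin{equation}\label{three}
\int W,\qquad \int G(X),\qquad -\int DG(X)\cdot\cR[G(X)] .
\end{equation}
Under \eqref{equiv}, these take the same values for $W=f(V_1)$ and $W=f(V_2)$, for every polynomial $G$ with $G(0)=0$ and $DG(0)=0$. By approximation, the same holds for $G\in C_c^\infty(\R^n\setminus\{0\})$. The first quantity in \eqref{three} shows that $V_1$ and $V_2$ have the same distribution.

\subsection{A local invariant}

\begin{lem}\label{wkb}
Let $a,\varphi\in C^\infty(\T^n)$, with $\varphi$ real and $b\cdot D\varphi\ne0$ on $\supp a$. Then, as $|\tau|\to\infty$,
\[
\cR(ae^{i\tau\varphi})\sim e^{i\tau\varphi}\Big(a\frac{D\varphi}{b\cdot D\varphi}+\sum_{j\ge1}\tau^{-j}a_j\Big),
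\]
where the $a_j$ are smooth and supported in $\supp a$. For any $N$, a long enough truncation has error $O(|\tau|^{-N})$ in $C^N$.
\end{lem}

\begin{proof}
Put $c_1=a/(b\cdot D\varphi)$ and $c_{j+1}=-(b\cdot Dc_j)/(b\cdot D\varphi)$. The function $w=e^{i\tau\varphi}\sum_{j=1}^M(i\tau)^{-j}c_j$ satisfies
\[
b\cdot Dw=ae^{i\tau\varphi}+(i\tau)^{-M}(b\cdot Dc_M)e^{i\tau\varphi}.
\]
Apply $\cR$, and note that $\cR(b\cdot Dw)=Dw$. Since $\cR$ loses a fixed number of derivatives, the last term is negligible for large $M$.
\end{proof}

\begin{lem}\label{local}
Assume \eqref{equiv}. Let $W_j=f(V_j)$ with $f$ smooth, and define $X_j,A_j$ by \eqref{XA}. If $y\ne0$ is a regular value of both $X_1$ and $X_2$, then the rational function
\begin{equation}\label{rational}
\xi\ \longmapsto\ \sum_{z\in X_j^{-1}(y)}\frac{1}{|\det A_j(z)|}\,\frac{D^2W_j(z)\xi\cdot\xi}{(\xi\cdot DW_j(z))^2}
\end{equation}
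is the same for $j=1$ and $j=2$.
\end{lem}

\begin{proof}
The fibers $X_j^{-1}(y)$ are finite, and $DW_j\ne0$ on them by \eqref{bX}. Fix $\xi$ with $\xi\cdot DW_j\ne0$ on these fibers. Let $F_1,F_2$ be smooth and supported in a small neighborhood of $y$, and set $F=F_1F_2$. We drop the index $j$. By polarization of \eqref{three}, the quantity
\[
B=\int DG_1(X)\cdot\cR[G_2(X)]+\int DG_2(X)\cdot\cR[G_1(X)]
\]
is the same for both potentials. Choose
\[
G_1(q)=F_1(q)e^{i\tau\xi\cdot q},\qquad G_2(q)=F_2(q)e^{-i\tau\xi\cdot q},
\]
and write $u_l=G_l(X)$ and $\varphi=\xi\cdot X$. Differentiating the exponentials produces
\[
i\tau\int u_1\,\xi\cdot\cR u_2-i\tau\int u_2\,\xi\cdot\cR u_1,
\]
which is zero because $\cR$ is symmetric. Therefore
\begin{equation}\label{B}
B=\int e^{i\tau\varphi}DF_1(X)\cdot\cR u_2+\int e^{-i\tau\varphi}DF_2(X)\cdot\cR u_1 .
\end{equation}
We have $D\varphi=A\xi$, and $b\cdot D\varphi=-\xi\cdot DW$ does not vanish on the supports. Lemma \ref{wkb} and an integration by parts give
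\[
\lim_{\tau\to\infty}B=-\int\frac{\xi\cdot D[F(X)]}{\xi\cdot DW}=-\int F(X)\,\frac{D^2W\xi\cdot\xi}{(\xi\cdot DW)^2}.
\]
Now let $F$ tend to the Dirac mass at $y$.
\end{proof}

\section{Results in the inviscid case}

\subsection{Local matching}
Let $\mathcal K$ contain one vector from each pair $\pm k$ of primitive vectors of $\Z^n$. For $k\in\mathcal K$, let $P_kW(x)$ be the average of $W$ over the closed hyperplane through $x$ orthogonal to $k$. Grouping the Fourier modes by direction, we have
\begin{equation}\label{ridge}
W-\int W=\sum_{k\in\mathcal K}\Big(P_kW-\int W\Big),\qquad
X=-\sum_{k\in\mathcal K}\frac{k}{b\cdot k}\Big(P_kW-\int W\Big).
\end{equation}
The terms $P_kW-\int W$ decay faster than any power of $|k|$.

Throughout this subsection, $n\ge2$ and we assume:
\begin{itemize}
\item[(N)] either $V_1$ has an elliptic point, or $V_1$ is real analytic and its Fourier frequencies span $\R^n$.
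\end{itemize}

\begin{lem}\label{nondeg}
There is a nonempty open set $U_0$ on which $DV_1\ne0$ and $D^2V_1$ is nondegenerate on $DV_1^\perp$, with the following property. For every Diophantine $b$, and for $W=V_1$ or $W=e^{tV_1}$ with $t\ne0$, we have $\det A\ne0$ a.e.\ in $U_0$.
\end{lem}

\begin{proof}
In the first case of (N), let $U_0$ be the set of elliptic points. By \eqref{bX}, $\ker A\subset DW^\perp$ and $(b\cdot D)A=-D^2W$. So at a point $x\in U_0$ the derivative of $A$ in the direction $b$ is definite on $\ker A(x)$. It follows that $\det A(x+sb)=cs^r+O(s^{r+1})$, where $c\neq 0$ and $r=\dim\ker A(x)$. The zeros of $\det A$ in $U_0$ are thus isolated on each line parallel to $b$, and they form a null set.

In the second case, $X$ is analytic. It suffices to show that neither $\det A$ nor the Gauss curvature of the level sets of $V_1$ vanishes identically. Suppose that $\det A\equiv0$. On some open set $X$ has constant rank less than $n$. There $\ker A(x)$ is the orthogonal complement of the tangent space of the image at $X(x)$, so it is constant along each fiber. The fibers are therefore pieces of affine subspaces, as in \cite{HN}, and $V_1$ is constant on them by \eqref{bX}. If the Gauss curvature vanishes identically, the same reasoning applies to the Gauss maps of the level sets.

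In either situation, each point $x$ of some open set lies on a segment where $V_1$ is constant. By analyticity, $V_1$ is constant on the whole line, and hence on its closure in $\T^n$, which is a translated subtorus. So $h\cdot DV_1(x)=0$ for some $h\in\Z^n\setminus\{0\}$. One $h$ serves on a set of positive measure, and then $h\cdot DV_1\equiv0$. This contradicts (N).
\end{proof}

\begin{prop}\label{match}
Assume {\rm(N)}, and assume that \eqref{equiv} holds for a.e.\ $b$. Then there are a ball $U$ and a homothety $\Phi$ such that, on $U$,
\[
V_2\circ\Phi=V_1\qquad\text{and}\qquad (P_ke^{tV_2})\circ\Phi=P_ke^{tV_1}\quad\text{for all }k\in\mathcal K,\ t\in\R .
\]
\end{prop}

\begin{proof}
Let $M$ be the disjoint union of two copies of $\T^n$, and let $V$ be the function equal to $V_j$ on the $j$-th copy. We regard $U_0$ as a subset of the first copy.

\medskip
\noindent{\bf Step 1:} We find finitely many candidates for $\Phi$, independent of $b$ and $t$. Consider
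\[
\Gamma=(V,[DV]):\ M\setminus\{DV=0\}\to\R\times\R\mathbb P^{n-1}.
\]
It is a local diffeomorphism on $U_0$. By Sard's theorem there is $\bar x\in U_0$ such that $V(\bar x)$ is a regular value of $V$ and $\Gamma(\bar x)$ is a regular value of $\Gamma$. Near $\Gamma(\bar x)$ the map $\Gamma$ is proper, so it is a finite covering. Hence there are a ball $U\subset U_0$ and smooth maps $\Phi_1=\mathrm{id},\Phi_2,\dots,\Phi_N:U\to M$ with
\[
\Gamma^{-1}(\Gamma(x))=\{\Phi_1(x),\dots,\Phi_N(x)\}\quad\text{for }x\in U.
\]
Fix $t\ne0$ and put $W=e^{tV}$. There are smooth nonvanishing functions $\nu_i$, independent of $t$, such that
\begin{equation}\label{nu}
W(x)=W(\Phi_i(x)),\qquad DW(x)=\nu_i(x)\,DW(\Phi_i(x)).
\end{equation}

\medskip
\noindent{\bf Step 2:} Define $X$ and $A$ on $M$ by \eqref{XA}. Call $i$ a \emph{coincidence} at $(x,b)$ if $X(\Phi_i(x))=X(x)$. We claim that for a.e.\ $(x,b)\in U\times\R^n$, the point $y=X(x)$ is a nonzero regular value of $X$, and every coincidence satisfies
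\begin{equation}\label{scalar}
D\Phi_i(x)=\nu_i(x)I,\qquad A(x)=\nu_i(x)A(\Phi_i(x)).
\end{equation}

Fix a Diophantine $b$. The assertion about $y$ holds for a.e.\ $x$, by Sard's theorem and Lemma \ref{nondeg}. Two smooth maps have the same derivative at a.e.\ point of the set where they agree. So for a.e.\ $x$, every coincidence satisfies $A(z)D\Phi_i(x)=A(x)$, where $z=\Phi_i(x)$. Applying this to $b$ and using \eqref{bX} and \eqref{nu}, we find
\[
A(z)D\Phi_i(x)b=-DW(x)=\nu_i(x)A(z)b .
\]
Since $A(z)$ is invertible, $D\Phi_i(x)b=\nu_i(x)b$. For fixed $x$, this confines $b$ to a proper subspace unless $D\Phi_i(x)=\nu_i(x)I$. The claim follows from Fubini's theorem. The sets involved are measurable, because $X\in C^\infty$ depends continuously on $b$ among vectors with given Diophantine constants.

\medskip
\noindent{\bf Step 3:} We show that for a.e.\ $(x,b)$ there is a coincidence $i$ with $\Phi_i(x)$ in the second copy.

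Take $(x,b)$ as in Step 2, with \eqref{equiv} valid. The means of $W$ on the two copies agree. By \eqref{bX}, every $z\in X^{-1}(y)$ therefore has $V(z)=V(x)$. Thus the points of $X^{-1}(y)$ with $DW(z)\parallel DW(x)$ are exactly the points $\Phi_i(x)$ with $i$ a coincidence.

Choose $\xi_0\perp DW(x)$ such that $D^2W(x)\xi_0\cdot\xi_0\ne0$, and such that $\xi_0\cdot DW(z)\ne0$ at all the other points $z$ of $X^{-1}(y)$. For a coincidence $i$ and $z=\Phi_i(x)$, differentiate the second identity in \eqref{nu} and use \eqref{scalar}. This gives
\[
D^2W(x)\xi_0\cdot\xi_0=\nu_i(x)^2\,D^2W(z)\xi_0\cdot\xi_0 .
\]
Multiply \eqref{rational} by $(\xi\cdot DW(x))^2$ and let $\xi\to\xi_0$. The limit is
\[
\big(D^2W(x)\xi_0\cdot\xi_0\big)\sum\frac1{|\det A(z)|},
\]
where the sum runs over the coincident points $z$ in the $j$-th copy. For $j=1$ the sum contains $z=x$, so it is positive. By Lemma \ref{local} it is positive for $j=2$ as well.

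\medskip
\noindent{\bf Step 4:} For each $i$ such that $\Phi_i$ maps into the second copy, define
\[
E_i(t)=\big\{x\in U:\ D\Phi_i(x)=\nu_i(x)I,\ \ P_ke^{tV_2}(\Phi_i(x))=P_ke^{tV_1}(x)\ \ \forall k\in\mathcal K\big\}.
\]
By Steps 2 and 3, for a.e.\ $x$ one such $i$ is a coincidence satisfying \eqref{scalar} for a set of $b$ of positive measure. Then \eqref{ridge} and Lemma \ref{privalov} below give $x\in E_i(t)$. The sets $E_i(t)$ are closed in $U$, so they cover $U$. This holds for every $t\ne0$.

A given $x$ belongs to the same $E_i(t)$ for uncountably many $t$, and hence for all $t$ by analyticity in $t$. So the finitely many closed sets $\bigcap_tE_i(t)$ cover $U$, and one of them contains a ball. On this ball $D\Phi_i=\nu_iI$. Since $n\ge2$, the function $\nu_i$ is constant there, and $\Phi_i$ lifts to a homothety.
\end{proof}

We used the following consequence of the Luzin--Privalov theorem \cite{Ko}. That theorem states that a holomorphic function in the upper half plane vanishes identically if it has nontangential limit zero on a set of positive measure.

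\begin{lem}\label{privalov}
Let $(c_k)_{k\in\mathcal K}$ decay faster than any power of $|k|$. If $\sum_kc_k\,k/(b\cdot k)=0$ for a set of Diophantine $b$ of positive measure, then $c_k=0$ for all $k$.
\end{lem}

\begin{proof}
Pick $e\in\R^n$ with $e\cdot k\ne0$ for all $k\in\mathcal K$. For a.e.\ $b_0$ the numbers $\zeta_k=-(b_0\cdot k)/(e\cdot k)$ are distinct. By Fubini's theorem we may also assume that the line $b_0+\R e$ meets the given set in positive linear measure. The function
\[
F(\zeta)=\sum_k c_k\frac{e\cdot k}{(b_0+\zeta e)\cdot k}=\sum_k\frac{c_k}{\zeta-\zeta_k}
\]
is holomorphic in the upper half plane. If $\zeta$ is real and $b_0+\zeta e$ is Diophantine, the series converges absolutely at $\zeta$. By dominated convergence, its sum is the nontangential limit of $F$. Hence $F\equiv0$, and $c_k=\lim_{r\downarrow0}irF(\zeta_k+ir)=0$.
\end{proof}

\subsection{From local to global}

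\begin{proof}[{\bf Proof of Theorem \ref{m2}}]
Equality of the distributions was proved after \eqref{three}. We prove (1) and (2) assuming only (N), and \eqref{equiv} for a.e.\ $b$. Take $U$ and $\Phi(x)=\nu x+x_0$ from Proposition \ref{match}, and set $\widetilde V=V_2\circ\Phi$ on $\R^n$.

\medskip
\noindent{\bf Step 1:} The difference $(P_ke^{tV_2})\circ\Phi-P_ke^{tV_1}$ has the form $h(k\cdot x)$, where $h$ is a difference of functions with periods $\rho=1/|\nu|$ and $1$. Thus
\[
h(s+1+\rho)=h(s+1)+h(s+\rho)-h(s).
\]
If $h$ vanishes on an interval longer than $1+\rho$, this recursion gives $h\equiv0$, as in \cite{FW}. Now $h$ vanishes on the interval $k\cdot U$, whose length is proportional to $|k|$. So $h\equiv0$ for all $t$, except when $k$ belongs to a finite set $\{k_1,\dots,k_r\}$ independent of $t$. By \eqref{ridge},
\[
e^{t\widetilde V}-e^{tV_1}=\sum_{l=1}^r\Big((P_{k_l}e^{tV_2})\circ\Phi-P_{k_l}e^{tV_1}\Big)\quad\text{in }\R^n .
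\]
At a fixed $x$, both sides are Laplace transforms in $t$ of compactly supported measures. These measures must agree. Comparing their atoms at $c\in\R$, we get
\begin{equation}\label{atoms}
\mathbf 1_{\{\widetilde V=c\}}(x)-\mathbf 1_{\{V_1=c\}}(x)=\sum_{l=1}^r m_l(k_l\cdot x).
\end{equation}
Here $m_l(s)$ is the fraction of the hyperplane $\{k_l\cdot x=s\}$ on which $\widetilde V=c$, minus the fraction on which $V_1=c$.

\medskip
\noindent{\bf Step 2:} Let $c$ be a regular value of both $V_1$ and $V_2$. The level sets have locally finite area, so each $m_l$ vanishes outside a countable set. Suppose that $V_1(x)=c\ne\widetilde V(x)$. Then $m_l(k_l\cdot x)<0$ for some $l$. At a.e.\ point of the hyperplane through $x$ orthogonal to $k_l$, the other terms of the sum in \eqref{atoms} vanish, and so $V_1=c$ there. By continuity, $V_1=c$ on the entire hyperplane.

Now let $x$ be a point of the open set $O=\{\widetilde V\ne V_1\}$ with $DV_1(x)\ne0$. By Sard's theorem, the preceding paragraph applies to a dense set of points $x'$ near $x$. The direction $k_l$ obtained there is parallel to $DV_1(x')$, so it is the same for all $x'$ close to $x$. By continuity, $V_1$ is a nonconstant function of $k_l\cdot x$ on a slab containing $x$. This proves (1).

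\medskip
\noindent{\bf Step 3:} Suppose that $V_1$ has no layer. Then $DV_1=0$ on $O$. Let $f\ge0$ be continuous and supported in the open set of regular values of $V_1$. Then $f(V_1)=0$ on $O$, so $f(\widetilde V)-f(V_1)\ge0$ in $\R^n$. This function is almost periodic. Its mean is zero because the distributions agree, and therefore it vanishes.

Thus on $O$ both $V_1$ and $\widetilde V$ take values in the set of critical values of $V_1$, which is null. They are then constant on each component of $O$. Since $O\cap U=\emptyset$, any component has a boundary point, and there the two different constants would have to agree. Hence $O$ is empty, which proves (2).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{m1}}]
Assume that $\ol H_1\equiv\ol H_2$, and take $W=V_j$ in \eqref{XA}. A vector $\xi$ is orthogonal to all Fourier frequencies of $V_j$ if and only if $\int(\xi\cdot X_j)^2=0$. By \eqref{three}, the frequencies of $V_1$ and $V_2$ span the same rational subspace $S$. If $\dim S\le1$, then (b) holds.

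Suppose that $\dim S\ge2$. We regard $V_1,V_2$ as functions on $S$, periodic under the orthogonal projection of $\Z^n$. For such functions $\cR$ takes values in $S$ and depends only on the projection of $b$. So \eqref{equiv} holds on $S$ for a.e.\ $b\in S$. The arguments following Lemma \ref{coeff} apply to any lattice, and we may therefore assume $S=\R^n$. Then (N) holds. Also $V_1$ has no layer, since otherwise analyticity would make it one dimensional. The previous proof now gives (a).

For the converse we use the inf-sup formula for convex $H$ (see \cite{T}),
\[
\ol H(p)=\inf_{w\in C^1(\R^n)\cap L^\infty(\R^n)}\ \sup_{\R^n}\,\big(H(p+Dw)+V\big).
\]
In case (a), the substitution $w\mapsto\nu^{-1}w\circ\Phi$ identifies the two infima. In case (b), we may take $k$ primitive, and \eqref{cell} reduces to a one dimensional cell problem for $r\mapsto H(p+rk)$. For a convex Hamiltonian in one dimension, the effective Hamiltonian depends only on the distribution of the potential \cite[Theorem 1.3(1)]{LTY}.
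\end{proof}

\subsection{Reflection of a layer}

\begin{proof}[{\bf Proof of Theorem \ref{m3}}]
Let $f\le0$ be a smooth $1$-periodic function supported in $(0,\frac12)+\Z$, with $f(\frac12-s)\not\equiv f(s)$. Let $Q\ge0$ be a function in $C^\infty(\T^n)$ supported in a small ball inside $\{\frac12<x_1<1\}$. Choose it with a strict maximum and with no center of symmetry. Put
\[
V_1=f(x_1)+Q(x),\qquad V_2=f\left(\tfrac12-x_1\right)+Q(x).
\]
Both potentials have elliptic points. If $V_1=V_2\circ\Phi$, then taking positive parts gives $Q=Q\circ\Phi$. So $\Phi$ is a translation by a vector of $\Z^n$, which contradicts the choice of $f$.

Let $L$ be the Legendre transform of $H$. Let $h_j(T,z)$ be the infimum of $\int_0^T\big(L(\dot\gamma)-V_j(\gamma)\big)\,dt$ over Lipschitz paths from $0$ to $z\in\Z^n$. The Legendre transform of $\ol H_j$ at $q$ is $\lim_{T\to\infty}T^{-1}h_j(T,\lfloor Tq\rfloor)$; see \cite{T}. It thus suffices to show that $h_1=h_2$.

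Given a path $\gamma$, consider each maximal time interval $(t_0,t_1)$ that it spends in a slab $\{m<x_1<m+\frac12\}$, $m\in\Z$. If it enters and leaves through the same side, replace this piece by the segment along that side, traversed at constant speed. By Jensen's inequality and $f\le0$, the action of the segment is at most that of the old piece. If it crosses the slab, replace the piece by
\[
t\mapsto\gamma(t_0)+\gamma(t_1)-\gamma(t_0+t_1-t).
\]
This piece has the same endpoints, and its action for $V_2$ equals the action of the old piece for $V_1$. Outside the slabs $V_1=V_2$. Hence $h_2\le h_1$, and equality follows by symmetry.
\end{proof}

\section{Viscous case}

\begin{proof}[{\bf Proof of Theorem \ref{m4}}]
Translations clearly preserve $\ol H_d$. Assume that $\ol H_{d1}\equiv\ol H_{d2}$. Lemma \ref{coeff} gives \eqref{equiv} for a.e.\ $b$, and this is all that the proof of Theorem \ref{m1} used. So $V_1=V_2\circ\Phi$ for a homothety $\Phi$ of ratio $\nu$. As in that proof, we may assume that the frequencies of $V_1$ span $\R^n$, with $n\ge2$.

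\medskip
\noindent{\bf Step 1:} We show that $\nu=\pm1$. If $v$ solves \eqref{formal} for $V_2$, then $\nu^{-1}v\circ\Phi$ solves it for $V_1$, with $\delta/\nu$ in place of $\delta$. Thus $\Lambda_{\mu,s}(V_2)=\nu^{-s}\Lambda_{\mu,s}(V_1)$. By Lemma \ref{coeff}, for a.e.\ $b$,
\begin{equation}\label{nus}
(\nu^{-s}-1)\Lambda_{\mu,s}(V_1)=0\quad\text{for all }\mu,s .
\end{equation}
For general $\delta$, the formulas \eqref{three} hold with $\cR$ replaced by
\[
\cR_\delta=(I-\delta\cR\dv)^{-1}\cR=\cR+\delta\cS+\cdots,\qquad \cS=\cR\dv\cR,
\]
and with $X$ replaced by $X_\delta=-\cR_\delta V_1$. For $G=|q|^2$, the term linear in $G$ is the formal series
\[
\int|X_\delta|^2=\sum_{k\ne0}\frac{|k|^2|\widehat V_1(k)|^2}{(b\cdot k)^2+4\pi^2\delta^2|k|^4}.
\]
Its coefficient of $\delta^2$ is negative, so \eqref{nus} gives $\nu^2=1$. If $\nu=1$, we are done. Suppose that $\nu=-1$. Then $\Lambda_{\mu,1}(V_1)=0$ for all $\mu$, and we will deduce that $V_1$ has a center of symmetry.

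\medskip
\noindent{\bf Step 2:} Take $W=V_1$. Form $B$ as in the proof of Lemma \ref{local}, but with $\cR_\delta$ and $X_\delta$. Its coefficient of $\delta$ vanishes, and it consists of two parts.

The first part comes from the variation of $X_\delta$. Identity \eqref{B} holds for any smooth real vector field in place of $X$, so this part is $O(\tau)$ by Lemma \ref{wkb}. The second part is obtained by replacing $\cR$ with $\cS$ in the definition of $B$. The symbol of $\cS$ is odd, so $\int u\,\cS w=-\int w\,\cS u$. Also, by Lemma \ref{wkb},
\[
\cS u_2=-i\tau\frac{|D\varphi|^2D\varphi}{(b\cdot D\varphi)^2}\,u_2+O(1).
\]
The second part is therefore
\[
2i\tau\int u_1\,\xi\cdot\cS u_2+O(\tau)=2\tau^2\int F(X)\frac{(A\xi\cdot\xi)|A\xi|^2}{(\xi\cdot DV_1)^2}+O(\tau).
\]
Divide by $\tau^2$, let $\tau\to\infty$, and let $F$ tend to a Dirac mass. For each nonzero regular value $y$ of $X$ we obtain the identity of rational functions
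\begin{equation}\label{odd}
\sum_{z\in X^{-1}(y)}\frac{(A(z)\xi\cdot\xi)\,|A(z)\xi|^2}{|\det A(z)|\,(\xi\cdot DV_1(z))^2}=0 .
\end{equation}

\medskip
\noindent{\bf Step 3:} Repeat Steps 1 and 2 of Proposition \ref{match} with $M=\T^n$ and $W=V_1$. The maps $\Phi_i$ and $\nu_i$ are now analytic. For a.e.\ $(x,b)$, the matrix $A(x)$ is invertible and $A(x)b\cdot b=-b\cdot DV_1(x)\ne0$. Consequently $A(x)$ is nondegenerate on $(A(x)b)^\perp=DV_1(x)^\perp$.

Choose $\xi_0$ in this hyperplane with $A(x)\xi_0\cdot\xi_0\ne0$, and with $\xi_0\cdot DV_1(z)\ne0$ at the non-coincident points $z$ of the fiber through $x$. Multiply \eqref{odd} by $(\xi\cdot DV_1(x))^2$ and let $\xi\to\xi_0$. Using \eqref{nu} and \eqref{scalar}, we find
\[
\sum_{i\ \text{coincidence}}\frac{1}{\nu_i(x)\,|\det A(\Phi_i(x))|}=0 .
\]
The term $i=1$ is positive, so some coincidence has $\nu_i(x)<0$.

Hence, for some $i$ with $\nu_i<0$, we have $D\Phi_i=\nu_iI$ on a set of positive measure. By analyticity this holds on all of $U$. So $\Phi_i$ is the restriction of a homothety $\Psi$ of negative ratio, and $V_1\circ\Psi=V_1$ on $U$, hence everywhere. The ratio is $-1$, because $\max|DV_1|$ is preserved. Finally $V_1=V_2\circ\Phi\circ\Psi$, and $\Phi\circ\Psi$ is a translation.
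\end{proof}

\section{Hamiltonians satisfying condition (G)}

\begin{proof}[{\bf Proof of Proposition \ref{generic}}]
Consider the random real analytic function
\[
g(p)=\sum_{k\in\Z^n}e^{-|k|^2}\big(\alpha_k\cos2\pi k\cdot p+\beta_k\sin2\pi k\cdot p\big),
\]
where the $\alpha_k,\beta_k$ are independent and uniform on $[-1,1]$. Fix $m$ and $\ell$, and let $Q_1,\dots,Q_N$ be the monomials of degree at most $\ell$ in the variables of $J_m$. For distinct points $z_1,\dots,z_N\in\T^n$, arbitrary jets $J^1,\dots,J^N$ and $\eta\ne0$, we claim that
\begin{equation}\label{det}
\det\big[Q_i\big(J^j+\eta J_mg(z_j)\big)\big]_{i,j}\ne0\quad\text{almost surely}.
\end{equation}
Indeed, trigonometric polynomials of a sufficiently large degree realize arbitrary jets at the points $z_j$, and the $Q_i$ are linearly independent. Once the higher Fourier coefficients are fixed, the determinant is therefore a nonzero polynomial in the lower ones.

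\medskip
We first prove (2). By \eqref{det} with $J^j=0$, almost every such $g$ solves no equation $P(J_mg)\equiv0$. Now let $g$ be any smooth periodic function with this property, and let $H=\frac12|p|^2+\eta g$ with $\eta\ne0$ small. Then $DH$ induces a diffeomorphism of $\T^n$. If the components of $b$ are rationally independent, every tail of the ray $\lambda b$ is dense in $\T^n$, and so is every tail of $p_\lambda$. Thus $P(J_mH(p_\lambda))\to0$ forces $P(J_mH)\equiv0$. Since $J_mH$ is an invertible affine function of $J_mg$, we get $P=0$.

\medskip
Next we prove density in (1). Let $H_0\in\cH$, with Legendre transform $L_0\in\cH$. Put $L=L_0+\eta g$ with $g$ random as above, and let $H$ be the Legendre transform of $L$. For small $\eta$ we have $H\in\cH$, with bounds uniform in $g$ and $\eta$. Also $|H-H_0|\le|\eta|\max|g|$. By interpolation, $H\to H_0$ in $\cH$ as $\eta\to0$.

Fix $b$ with rationally independent components. For each $j\le N$, choose a sequence $\lambda\to\infty$ along which $\lambda b\to z_j$ in $\T^n$ and $J_mL_0(\lambda b)$ converges to some $J^j$. By \eqref{det}, almost surely no nonzero polynomial in $J_mL(\lambda b)$ tends to zero. Differentiating $DH\circ DL=\mathrm{id}$ shows that $J_mH(p_\lambda)$ and $J_mL(\lambda b)$ are rational functions of each other. The denominators are powers of the Hessian determinants, which are bounded above and away from zero. So no nonzero polynomial in $J_mH(p_\lambda)$ tends to zero either. By Fubini's theorem, $H$ satisfies (G) almost surely.

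\medskip
Finally, put
\[
\kappa_{m,\ell}(H,b)=\min_P\ \limsup_{\lambda\to\infty}|P(J_mH(p_\lambda))|,
\]
where $P$ runs over the unit sphere of the polynomials of degree at most $\ell$. This function is Borel in $b$, and continuous in $H$ uniformly with respect to $b$. Hence, for each $j\ge1$, the set of $H$ with
\[
\big|\{|b|<1:\ \kappa_{m,\ell}(H,b)=0\}\big|<1/j
\]
is open. Condition (G) defines the intersection of these sets over all $m$, $\ell$ and $j$.
\end{proof}

\end{document}
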